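\documentclass[pre,amsmath,amssymb,floatfix]{revtex4}
\def\p{\textrm{\bf p}}
\def\q{\textrm{\bf q}}
\def\O{{\cal O}}
\def\B{{\cal B}}
\def\St{S_{\rm tot}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Exact and approximate additivity of the entropy of systems with finite heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The physical entropy of systems with finite heat baths is known to become additive, for suitably chosen constants, when all structure functions are power laws. We remove this hypothesis on the observed systems. With constants that depend only on the number of degrees of freedom and on the bath, the entropy is superadditive for every potential. For convex potentials, the excess entropy of $n$ sub-systems at a common temperature is at most $\frac{n-1}{2}k\ln 3$, whatever their sizes, and this constant is optimal. We also prove the converse of the known result: if some choice of constants makes the entropy of $n$ copies additive, for a single $n\ge2$, then the structure function is a power law. The converse is stable, with an optimal linear rate, and it extends to dissimilar sub-systems with adjustable energy scales.
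\end{abstract}
\maketitle

\section{Introduction}

Tsallis entropy \cite{tsallis} is not additive over independent random variables, whereas the closely related R\'enyi entropy is \cite{abe}. Neither fact tells us what happens when finite thermodynamic systems are joined. A finite heat bath of constant heat capacity produces a Tsallis distribution \cite{plastino,alm01}, but the equilibrium distribution of a composite system is not the product of those of its parts.

Almeida \cite{alm02} treated this problem for systems whose observable part and heat bath both have power-law structure functions. He obtained an entropy satisfying $\delta S=\delta Q/T$ and showed that its additive constants can be chosen so that
\be\label{almeida}
S=k\,\frac{q_\O}{q_\O-1}\,(1+\ln T),
\ee
where $q_\O/(q_\O-1)$ is the exponent of the phase volume of the observable part. This function is additive for systems at a common temperature.

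Campisi and Bagci \cite{cb} and Campisi \cite{campisi} later showed that the Tsallis ensemble satisfies the Clausius relation for general Hamiltonians, with a R\'enyi entropy as physical entropy. When the bath is absent this entropy reduces to the volume entropy of Gibbs and Hertz \cite{hertz}. Hilbert, H\"anggi and Dunkel \cite{hhd} showed that the volume entropy does not decrease when two systems are joined, and Swendsen and Wang \cite{sw} criticized it for not being additive. Bir\'o and V\'an \cite{bv,biro} constructed additive functions of entropies that obey a prescribed composition rule. To our knowledge, it has not been determined for which Hamiltonians a choice of constants makes the physical entropy additive, or how large the unavoidable error is for the others.

We answer these questions here. Let $U_i$ and $S_i$ be the internal energies and entropies of $n\ge2$ sub-systems, let $S$ be the entropy of their weak combination, and set $k=1$. The quantity to be studied is the {\em excess entropy}
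\be\label{X}
X=S\Big(\sum_iU_i\Big)-\sum_iS_i(U_i).
\ee
We give constants, independent of the potential energy, for which $X\ge0$ always holds, and we find all cases of equality. The result of \cite{alm02} is one of them. For convex potentials at a common temperature we obtain the optimal bound $X\le\frac{n-1}{2}\ln3$.

The main result is that the power-law hypothesis of \cite{alm02} is also necessary. For $n$ copies of a system, $X$ is constant if and only if the phase volume $V$ is a power law. The deviation of $X$ from a constant and the deviation of $V$ from a power law are of the same order, and $X$ is bounded if and only if $V(2E)/V(E)$ is bounded. No analyticity, concavity of the entropy, or asymptotic form of $V$ is assumed. Linear analogues of this characterization are the Mercerian theorems of regular variation \cite{bgt} and the characterization of gamma laws in \cite{pkl}. Our equation is nonlinear, and we treat it by a comparison argument. The quantitative step uses the doubling of variables familiar from the theory of viscosity solutions \cite{cil}.

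Section {\bf II} collects the facts about ergodic systems that we need, and Section {\bf III} contains the derivations.

\section{Ergodic systems}

We work in the framework of Khinchin \cite{khinchin}. The phase volume $V(E)$ is the volume of the region $H\le E$. We call it {\em regular} if it is continuous, vanishes for $E\le0$, and has a continuous positive derivative $\Omega$, the structure function, for $E>0$. The equipartition temperature is $T=V/\Omega$.

In a weak combination the Hamiltonians add, and the phase volume is
\be
(V_1\star V_2)(E)=\int V_1(E-x)\,dV_2(x).
\ee
On nondecreasing functions that vanish on a left half-line, $\star$ is commutative, associative and monotone in each factor. It preserves regularity. Its unit is the step function $\theta$, with $\theta(0)=1$. With $x_+=\max(x,0)$, the power laws
\be
\pi_p(x)=\frac{x_+^p}{\Gamma(p+1)},\qquad \pi_0=\theta,
\ee
satisfy $\pi_p\star\pi_{p'}=\pi_{p+p'}$.

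A {\em canonical system} is the weak combination of an observable part $\O$ and a heat bath $\B$ with
\be\label{class}
V_\O(E)=\int\pi_g(E-x)\,d\mu(x),\qquad V_\B=\pi_c,\qquad g>0,\quad c\ge0,\quad a=g+c>1.
\ee
Here $\mu$ is any positive, locally finite measure on $[0,\infty)$ with $0$ in its support. The number $c$ is the heat capacity of the bath, written $q_\B/(q_\B-1)$ in \cite{alm02}. The systems of \cite{alm02} correspond to a point mass $\mu$ and $g=q_\O/(q_\O-1)$. The class also contains every Hamiltonian
\be\label{mech}
H_\O=\sum_{l=1}^f\frac{p_l^2}{2m_l}+\Phi(\q)
\ee
with $c+f/2>1$ whose potential has essential infimum zero and sublevel sets of finite volume. Indeed, integration over the momenta gives Eq.~(\ref{class}) with $g=f/2$, and we always use this value of $g$ for such Hamiltonians.

The total phase volume $V=V_\O\star\pi_c=\int\pi_a(E-x)\,d\mu(x)$ is regular. When canonical systems are combined, their observable parts are combined and so are their baths. The numbers $g$, $c$ and $a$ add, and the result is again canonical.

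For $c>0$ and total energy $E$, the observable part has the Tsallis density
\be
\rho=\frac{(E-H_\O)_+^{c-1}}{\Gamma(c)\,\Omega(E)}.
\ee
It follows that $\langle E-H_\O\rangle=cV/\Omega$, so the internal energy is
\be\label{U}
U=\langle H_\O\rangle=E-cT.
\ee
This also holds in the microcanonical case $c=0$.

To compare different systems we attach to each state of a regular $V$ its {\em profile}
\be
\phi_E(u)=\frac{V(E+Tu)}{V(E)},\qquad T=T(E).
\ee
Every state of $\pi_p$ has the same profile, the Tsallis exponential
\be
e_p(u)=(1+u/p)_+^p .
\ee
It is nondecreasing in $p$, strictly so for $u>0$. The tangent to $V^{1/p}$ at $E$ takes the value $V(E)^{1/p}(1+u/p)$ at the energy $E+Tu$. Comparing $\phi_E$ with $e_p$ therefore amounts to comparing $V^{1/p}$ with its tangent.

For a canonical system, $V^{1/a}$ is a multiple of the $L^a(\mu)$ norm of $(E-x)_+$. By Minkowski's inequality it is convex in $E$, and so
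\be\label{lowerprofile}
\phi_E\ge e_a .
\ee
(The differential form $dT/dE\le1/a$ of this convexity also follows from the kinetic-energy formulas of \cite{pht}.) The tangent to $V^{1/a}$ at $E$ vanishes at $\xi=E-aT$. By convexity, $\xi$ is nonnegative and nondecreasing in $E$. Hence $U=(gE+c\xi)/a$ increases continuously and strictly from $0$ to $\infty$, and it can be used as the state variable. We also have $U\ge gT$.

For $n$ regular systems at a common temperature, put
\be\label{Delta}
\Delta=\ln(V_1\star\cdots\star V_n)\Big(\sum_iE_i\Big)-\sum_i\ln V_i(E_i)
=\ln(\phi_1\star\cdots\star\phi_n)(0),
\ee
where $\phi_i$ is the profile of $V_i$ at $E_i$. To evaluate this for power laws, define
\be
\chi(p)=\ln\Gamma(p+1)+p-p\ln p .
\ee
Since $e_p(u)=e^{\chi(p)-p}\pi_p(u+p)$, we get
\be\label{D}
\ln(e_{p_1}\star\cdots\star e_{p_n})(0)=D(p_1,\ldots,p_n)\equiv\sum_i\chi(p_i)-\chi\Big(\sum_ip_i\Big).
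\ee
We write $D_n(p)$ when all the arguments equal $p$.

The standard integral for the digamma function gives
\be
\chi'(p)=\int_0^\infty w(t)e^{-pt}dt,\qquad w(t)=\frac1t-\frac1{e^t-1}.
\ee
The function $w$ decreases from $1/2$ to $0$, because $w'=[2\sinh(t/2)]^{-2}-t^{-2}<0$. Thus $\chi'$ is strictly decreasing, while $p\chi'(p)=\int_0^\infty w(t/p)e^{-t}dt$ increases to $1/2$. The first fact shows that $D$ has positive partial derivatives. The second shows that
\be\label{Dscale}
\frac{d}{d\ln r}D(rp_1,\ldots,rp_n)<\frac{n-1}{2}.
\ee
Finally, $D_n(0+)=0$, and Stirling's formula gives $\chi(p)=\frac12\ln(2\pi p)+o(1)$ for large $p$.

\section{Physical entropy}

Under a variation of the total energy and of the external parameters of $\O$ one has $T\,\delta\ln V=\delta E-\langle\delta H_\O\rangle$ \cite{hertz,hhd}. By Eq.~(\ref{U}), the heat supplied to $\O$ is
\be
\delta Q=\delta U-\langle\delta H_\O\rangle=T\,\delta(\ln V-c\ln T).
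\ee
This determines the entropy up to a constant, which we fix by setting
\be\label{S}
S=\ln V(E)-c(1+\ln T)+\chi(a).
\ee
It is the entropy of \cite{cb,campisi} plus $\chi(a)-\chi(c)$. For $V_\O=K\pi_g$ it equals $\ln K+g(1+\ln T)$, which is Eq.~(\ref{almeida}) apart from the term $\ln K$, itself additive.

Let $\St(E)=\ln V(E)+\chi(a)$ be the entropy of the whole system, and let $s_c(x)=c[1+\ln(x/c)]$, with $s_0=0$, be that of the bath. Then
\be\label{dual}
S(U)+s_c(E'-U)\le\St(E')\quad\textrm{for }E'>U,\qquad\textrm{with equality at }E'=E(U).
\ee
To see this, write $E'=E+Tu$. The left side is $\St(E)+\ln e_c(u)$, the right side is $\St(E)+\ln\phi_E(u)$, and $e_c\le e_a\le\phi_E$. For $c=0$ we allow $E'=U$, and the inequality says that $V$ is increasing.

For $c>0$, Eq.~(\ref{dual}) gives $S(U')-S(U)\le s_c(cT)-s_c(cT+U-U')$ for $U'$ near $U$. Exchanging $U$ and $U'$ and using the continuity of $T$, we obtain
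\be\label{dSdU}
\frac{dS}{dU}=\frac1T\ge\frac gU ,
\ee
even where $T$ is not differentiable. For $c=0$ this is immediate. In particular, $S\to-\infty$ as $U\to0$.

\subsection{Superadditivity of $S$}

Consider $n$ canonical systems in arbitrary states. Quantities without an index refer to their combination at $U=\sum_iU_i$, and $\bar T=\sum_ig_iT_i/g$. Equation~(\ref{lowerprofile}) says that
\be
V_i(x)\ge P_i(x)\equiv K_i\,\pi_{a_i}(x-\xi_i),\qquad
\xi_i=U_i-g_iT_i,\qquad \ln K_i=S_i-g_i(1+\ln T_i).
\ee
Combining these inequalities and using $E-\sum_i\xi_i=g\bar T+cT$, we find
\be\label{VP}
V(E)\ge(P_1\star\cdots\star P_n)(E)=\pi_a(g\bar T+cT)\prod_iK_i .
\ee
We insert this into Eq.~(\ref{S}) and use the concavity of the logarithm:
\be
S-\sum_i\ln K_i\ \ge\ a\Big[1+\ln\frac{g\bar T+cT}{a}\Big]-c(1+\ln T)\ \ge\ g(1+\ln\bar T).
\ee
Therefore
\be\label{super}
X\ \ge\ \sum_ig_i\ln\frac{\bar T}{T_i}\ \ge\ 0 .
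\ee

Suppose that $X=0$. Then all the $T_i$ equal $\bar T$ and $cT=c\bar T$, so $E=\sum_iE_i$. Equation~(\ref{VP}) is also an equality. If $Q_i$ is the $\star$-product of the $P_l$ with $l\ne i$, it follows that $\int(V_i-P_i)(E-x)\,dQ_i(x)=0$. The integrand is continuous and nonnegative, so $V_i=P_i$ at all energies up to $E-\sum_{l\ne i}\xi_l$. This energy exceeds $E_i>\xi_i$. Hence $V_i(\xi_i)=0$, which forces $\xi_i=0$ for every $i$, and so $V_i=K_i\pi_{a_i}$ on $[0,E]$. Conversely, this form of the $V_i$ and equal temperatures give $X=0$ by direct substitution.

{\em The entropy (\ref{S}) is thus superadditive for all canonical systems. Equality holds exactly when the temperatures coincide and each $V_i$ is a multiple of $\pi_{a_i}$ on $[0,\sum_lE_l]$.}

\subsection{Upper bound on the excess entropy}

Now let the sub-systems have a common temperature. Applying Eq.~(\ref{dual}) to their combination, with $E'=\sum_iE_i$, we get
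\be\label{XDelta}
X\le\Delta-D(a_1,\ldots,a_n).
\ee
Equality holds if the combination has that same temperature at $U=\sum_iU_i$.

If $V_i^{1/b_i}$ is concave on $[0,\infty)$, then $\phi_i\le e_{b_i}$, and necessarily $b_i\ge a_i$. Equations~(\ref{Delta}), (\ref{D}) and (\ref{Dscale}) then give
\be\label{upper}
0\le X\le D(b_1,\ldots,b_n)-D(a_1,\ldots,a_n)\le\frac{n-1}{2}\,\ln\max_i\frac{b_i}{a_i}.
\ee

To verify the concavity we use the Borell--Brascamp--Lieb inequality \cite{borell,bl} in the following form. If $\zeta(E,\q)\ge0$ is concave on a convex subset of $\mathbb{R}\times\mathbb{R}^f$ and $a>0$, then $(\int\zeta^ad\q)^{1/(a+f)}$, with the integral taken over the section at $E$, is concave on the projection of that set. For the Hamiltonian (\ref{mech}), $V$ is proportional to $\int(E-\Phi)_+^ad\q$. If $\Phi$ is convex, with hard walls allowed, we may therefore take $b=a+f$.

{\em For arbitrary convex potentials, at any common temperature,}
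\be\label{ln3}
0\le X\le\frac{n-1}{2}\,\max_i\ln\Big(1+\frac{2f_i}{2c_i+f_i}\Big)\le\frac{n-1}{2}\ln3 .
\ee

We next show that these bounds are sharp. For $n$ copies of one system, all in the same state, $X$ is a function of $U$ and $\Delta$ is a function of $E$. By Eq.~(\ref{dual}),
\be
\St(E)=\max_U\,[S(U)+s_c(E-U)],\qquad S(U)=\min_E\,[\St(E)-s_c(E-U)].
\ee
The same formulas hold for the combination, and $s_{nc}(nx)=ns_c(x)$. A constant bound on $X$ therefore passes to $\Delta-D_n(a)$ by the first formula, and back by the second:
\be\label{range}
\inf_UX=\inf_E\Delta-D_n(a),\qquad \sup_UX=\sup_E\Delta-D_n(a).
\ee
Moreover,
\be\label{F}
e^{\Delta(E)}=F_E^{\star n}(n),\qquad F_E(z)=\frac{V(Ez)}{V(E)} .
\ee
Replacing the factors $F_E$ by $z_+^p$ one at a time gives
\be\label{cont}
\big|e^{\Delta(E)}-e^{D_n(p)}\big|\le n\,\max\{F_E(n),n^p\}^{n-1}\max_{0\le z\le n}|F_E(z)-z^p| .
\ee

Take the convex potential $\Phi=(|\q|-1)_+$. Its total phase volume is asymptotic to a multiple of $E^a$ as $E\to0$ and to a multiple of $E^{a+f}$ as $E\to\infty$. By Eq.~(\ref{cont}), $\Delta$ tends to $D_n(a)$ and to $D_n(a+f)$ in these limits. For this single system, then, $\inf X=0$ and $\sup X=D_n(a+f)-D_n(a)$. At fixed $c$ the supremum tends to $\frac{n-1}{2}\ln3$ as $f\to\infty$. Hence no choice of constants, even one that depends on the potential, confines $X$ to a shorter interval for all convex potentials.

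\subsection{A comparison principle}

The converse statements rest on a property of all regular phase volumes, canonical or not. Define
\be
J(\phi)=(\phi^{\star m}\star\psi)(0),\qquad j(p)=J(e_p),
\ee
in either of two cases:
\begin{enumerate}
\item[(I)] $m\ge2$, $\psi=\theta$ and $L=0$. This describes $m$ identical sub-systems.
\item[(II)] $m=1$ and $\psi(u)=\tilde V(u+L)$, with $\tilde V$ regular and $L>0$. This describes contact with a partner of fixed profile.
\end{enumerate}
In both cases $j$ is continuous and strictly increasing, and $j(0+)=\psi(0)$. This follows from $j=e^{D_m}$ in case (I), and from $j(p)=\int e_p(-v)\,d\psi(v)$ in case (II). We will prove the following statement.

{\em Let $0<\alpha_0\le\alpha\le\alpha'\le\alpha_1$, let $V$ be regular, and suppose that}
\be\label{hyp}
j(\alpha)\le J(\phi_E)\le j(\alpha')\qquad\textrm{for all }E>0 .
\ee
{\em Put $\varepsilon_0=\alpha'-\alpha+j(\alpha')-j(\alpha)$. Then}
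\be\label{principle}
e^{-C\varepsilon_0}\Big(\frac yx\Big)^{\alpha}\le\frac{V(y)}{V(x)}\le e^{C\varepsilon_0}\Big(\frac yx\Big)^{\alpha'}\qquad\textrm{for }0<x\le y,
\ee
{\em where $C$ depends only on $m$, $\psi$, $\alpha_0$ and $\alpha_1$.}

Throughout this subsection, $C$ denotes positive constants with this dependence.

{\em Step 1: rough bounds.} The number $J(\phi)$ is the measure of the half-space $u_1+\cdots+u_m+v\le0$ under $d\phi(u_1)\cdots d\phi(u_m)\,d\psi(v)$. If $\phi$ vanishes for $u\le-p$, only values $u_i\le(m-1)p+L$ contribute. We may then freeze $\phi$ beyond this point, and the monotonicity of $\star$ gives
\be\label{window}
\phi(u)\le\tilde\phi(u)\ \textrm{ for }u\le(m-1)p+L\quad\Longrightarrow\quad J(\phi)\le J(\tilde\phi).
\ee
We claim that for any $p>0$, any $\kappa\ge m+L/p$, and all $0<x\le y$,
\begin{eqnarray}
J(\phi_E)>j(p)\ \textrm{ for all }E&\quad\Longrightarrow\quad&V(y)/V(x)\ge[y/(\kappa x)]^p,\label{rough1}\\
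J(\phi_E)<j(p)\ \textrm{ for all }E&\quad\Longrightarrow\quad&V(y)/V(x)\le(\kappa y/x)^p.\label{rough2}
\end{eqnarray}
Note that $\kappa>1$. Put $W=V^{1/p}$, so that $W'=W/(pT)$.

If the conclusion of (\ref{rough1}) fails, then $W(x)/x>\ell\equiv\kappa W(y)/y$. The function $W(t)-\ell t$ has a positive maximum over $[0,y]$ at some $E>0$. There $\ell E<W(E)\le W(y)=\ell y/\kappa$, so $E<y/\kappa$ is an interior point. Hence $W'(E)=\ell$ and $pT=W(E)/\ell\le y/\kappa$. On $[0,y]$ the function $W$ lies below its tangent at $E$, so $\phi_E\le e_p$ at all energies up to $y$. The profile $\phi_E$ vanishes for $u\le-E/T$, so (\ref{window}) requires this comparison only up to the energy $mE+LT\le y$. Thus $J(\phi_E)\le j(p)$, a contradiction.

If the conclusion of (\ref{rough2}) fails, then $W(x)/x<\ell\equiv W(y)/(\kappa y)$. The function $W(t)-\ell t$ is negative at $x$, zero at $0$, and nonnegative on $[y,\kappa y]$. It therefore has a negative minimum over $[0,\kappa y]$ at some $E\in(0,y)$, where $W'(E)=\ell$ and $pT=W(E)/\ell<E$. Now $W$ lies above its tangent, and $e_p\le\phi_E$ at all energies up to $\kappa y$. The comparison is required only up to $E+[(m-1)p+L]T<\kappa y$. Thus $j(p)\le J(\phi_E)$, again a contradiction.

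{\em Step 2: an integral representation.} Assume Eq.~(\ref{hyp}), and fix
\be
I=[\alpha_0/2,\,2\alpha_1],\qquad \kappa=m+2L/\alpha_0 .
\ee
By (\ref{rough2}) with $p=2\alpha_1$, the functions $F_E$ of Eq.~(\ref{F}) are bounded on $[0,\kappa]$ by $B=\kappa^{4\alpha_1}$.

Write $p_E=E/T(E)=F_E'(1)$, and consider a state with $p=p_E\in I$. Its profile is $\phi_E(u)=F_E(1+u/p)$. Replacing the factors one at a time gives
\be
J(\phi_E)-j(p)=\int(\phi_E-e_p)(-v)\,dN(v),\qquad
N=\sum_{l=0}^{m-1}\phi_E^{\star l}\star e_p^{\star(m-1-l)}\star\psi .
\ee
Only the range $-(m-1)p-L\le v\le p$ contributes, and its mass is $N(p)\le mB^{m-1}\psi(mp)\le C$. The term $l=0$ is $\psi$ in case (II), and $e^{D_{m-1}(p)}e_{(m-1)p}$ in case (I), with $D_1=0$. In either case its derivative is at least $1/C$ on $[0,p]$. Changing variables to $z=1-v/p$, we obtain
\be\label{rep}
J(\phi_E)-j(p_E)=\int_0^\kappa\big[F_E(z)-z^{p_E}\big]\,d\nu_E(z),
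\ee
where $\nu_E$ is a positive measure of mass at most $C$, and $d\nu_E\ge dz/C$ on $[0,1]$. We will also use the elementary bound
\be\label{lip}
|z^p-z^{p'}|\le C|p-p'|\qquad(0\le z\le\kappa;\ p,p'\in I).
\ee

{\em Step 3: the extremal pair of energies.} Let $0<\gamma\le\eta\le\alpha_0/6$, fix a real number $s_0$, and define
\begin{eqnarray}
h(r)&=&\max\{(\alpha-2\eta)r,\ (\alpha'+2\eta)r\},\\
G(s,t)&=&\ln V(e^t)-\ln V(e^s)-h(t-s)-\gamma|s-s_0| .
\end{eqnarray}
Step 1, with $p=\alpha-\eta$ and with $p=\alpha'+\eta$, gives
\be\label{coercive}
G(s,t)\le2\alpha_1\ln\kappa-\eta|t-s|-\gamma|s-s_0| .
\ee
So $G$ attains its maximum at some point $(s,t)$. Put $x=e^s$, $y=e^t$ and $\tau=t-s$. Varying $t$ and $s$ separately, and using the subadditivity of $h$, we find for all real $r$
\begin{eqnarray}
\ln F_y(e^r)&\le&h(\tau+r)-h(\tau)\ \le\ h(r),\label{touchy}\\
\ln F_x(e^r)&\ge&h(\tau)-h(\tau-r)-\gamma|r|\ \ge\ -h(-r)-\gamma|r|.\label{touchx}
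\end{eqnarray}
Taking one-sided derivatives at $r=0$ shows that $p_x$ and $p_y$ lie in $[\alpha-3\eta,\alpha'+3\eta]\subset I$. Equation~(\ref{rep}) therefore applies at both energies.

Suppose that $\tau<-\ln\kappa$. The first inequality in (\ref{touchy}) then reads $F_y(z)\le z^{\alpha-2\eta}$ on $[0,\kappa]$, and so $p_y=\alpha-2\eta$. Equation~(\ref{rep}) gives $J(\phi_y)\le j(\alpha-2\eta)<j(\alpha)$, contrary to (\ref{hyp}).

Suppose that $\tau>\ln\kappa$. The first inequality in (\ref{touchx}) then reads $\ln F_x(e^r)\ge(\alpha'+2\eta)r-\gamma|r|$ for $r\le\ln\kappa$. Hence $|p_x-\alpha'-2\eta|\le\gamma$, and by (\ref{lip}) $F_x\ge z^{p_x}-C\gamma$ on $[0,\kappa]$. Equation~(\ref{rep}) gives $J(\phi_x)\ge j(\alpha'+\eta)-C\gamma$. We choose $\gamma$ so small, in terms of $\eta$, that this exceeds $j(\alpha')$, which again contradicts (\ref{hyp}).

With this choice of $\gamma$ we conclude that $1/\kappa\le y/x\le\kappa$.

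{\em Step 4: the value of the maximum.} Let
\be
\varepsilon=\alpha'-\alpha+6\eta+j(\alpha'+3\eta)-j(\alpha-3\eta).
\ee
At $E=x$ and at $E=y$, the left side of (\ref{rep}) is at most $\varepsilon$ in absolute value. By (\ref{touchy}), (\ref{touchx}) and (\ref{lip}), the two functions
\be
z^{p_y}+C\varepsilon-F_y(z)\qquad\textrm{and}\qquad F_x(z)-z^{p_x}+C\varepsilon
\ee
are nonnegative on $[0,\kappa]$. By (\ref{rep}), their integrals against $\nu_y$ and $\nu_x$, respectively, are $O(\varepsilon)$. The lower bound on these measures, together with (\ref{lip}), then yields
\be
\int_0^1|F_E(z)-z^\alpha|\,dz\le C\varepsilon\qquad(E=x,y).
\ee
Put $R=\min(x,y)$. Since $1/\kappa\le R/E\le1$ for $E=x,y$, one integral can be evaluated in two ways:
\be
\int_0^RV(E')\,dE'=EV(E)\int_0^{R/E}F_E(z)\,dz=\frac{R^{\alpha+1}}{\alpha+1}\,\frac{V(E)}{E^\alpha}\,(1+\delta_E),\qquad|\delta_E|\le C\varepsilon .
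\ee
If this bound on $|\delta_E|$ is at most $1/2$, comparing $E=x$ with $E=y$ gives $\ln V(y)-\ln V(x)\le\alpha\tau+C\varepsilon$. Since $h(\tau)\ge\alpha\tau$, it follows that $\max G\le C\varepsilon$. Otherwise $\varepsilon$ is bounded below by a positive constant, and the same conclusion follows from (\ref{coercive}).

In particular, $G(s_0,t')\le C\varepsilon$ for every $t'$. As $s_0$ was arbitrary,
\be
\ln V(e^{t'})-\ln V(e^{s_0})\le h(t'-s_0)+C\varepsilon\qquad\textrm{for all }s_0,\ t' .
\ee
Letting $\eta\to0$ proves both inequalities in (\ref{principle}).

Consider finally the case where $J(\phi_E)$ has a constant value $\Lambda$. The half-space in Step 1 contains the negative orthant, of measure $\psi(0)$, and a further set of positive measure. Hence $\Lambda>j(0+)$. If $\Lambda>j(p)$ held for every $p$, then (\ref{rough1}) with $\kappa=m+L$ would give $V(2\kappa x)/V(x)\ge2^p$ for all $p\ge1$, which is impossible. So $\Lambda=j(\alpha)$ for some $\alpha>0$, and Eq.~(\ref{principle}) applies with $\varepsilon_0=0$:
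\be\label{rigid}
J(\phi_E)\ \textrm{ independent of }E\quad\Longrightarrow\quad V=K\pi_\alpha\ \textrm{ for some }K,\alpha>0.
\ee

\subsection{Additivity for identical sub-systems}

Consider $n$ copies of a canonical system in a common state, for one fixed $n\ge2$. The entropy can be made additive by a change of constants exactly when $X(U)$ is constant. In that case $\Delta$ is constant by Eq.~(\ref{range}). Equation~(\ref{rigid}), in case (I) with $m=n$, gives $V=K\pi_\alpha$, and $\alpha\ge a$ by Eq.~(\ref{lowerprofile}).

To recover $V_\O$, combine both sides of $V_\O\star\pi_c=K\pi_\alpha$ with $\pi_{l-c}$, for an integer $l>c$, and differentiate $l$ times. The result is $V_\O=K\pi_{\alpha-c}$. Conversely, such a system has $\Delta=D_n(\alpha)$, so $X=D_n(\alpha)-D_n(a)$ at every energy.

{\em Some choice of constants makes the physical entropy of $n$ copies additive if and only if the observable part has a power-law structure function.}

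By Eq.~(\ref{dSdU}), $dX/dU=n/T_n-n/T$, where $T_n$ is the temperature of the combination at internal energy $nU$. Power laws are therefore also the only canonical systems for which joining $n$ copies never changes the temperature.

The same argument controls approximate additivity. For $\alpha>0$ define
\begin{eqnarray}
\epsilon_X&=&\sup_{U>0}\big|X(U)-D_n(\alpha)+D_n(a)\big|,\\
\epsilon_V&=&\sup_{x,y>0}\frac{\big|\ln[V(y)/V(x)]-\alpha\ln(y/x)\big|}{1+|\ln(y/x)|}.
\end{eqnarray}
From here on $C$ depends only on $n$ and $\alpha$. The function $D_n$ is smooth and has a positive derivative. If $\epsilon_X$ is small, Eq.~(\ref{range}) shows that (\ref{hyp}) holds with the exponents $\alpha\mp C\epsilon_X$. Equation~(\ref{principle}) then gives $\epsilon_V\le C\epsilon_X$. If instead $\epsilon_V$ is small, then $|F_E(z)-z^\alpha|\le C\epsilon_V$ on $[0,n]$ for all $E$, and Eqs.~(\ref{cont}) and (\ref{range}) give $\epsilon_X\le C\epsilon_V$.

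{\em Whenever either quantity is below a threshold depending on $n$ and $\alpha$,}
\be\label{stable}
C^{-1}\epsilon_X\le\epsilon_V\le C\,\epsilon_X .
\ee
Since the estimate is two-sided, the linear rate cannot be improved.

Lastly, suppose that $X$ is bounded. As $D_n(p)\to\infty$ for $p\to\infty$, the hypothesis of (\ref{rough2}) holds for some $p$, and $V(2E)\le(2n)^pV(E)$. Conversely, $V^{\star n}(nE)\le V(nE)^n$, so a bound on $V(2E)/V(E)$ gives a bound on $\Delta$ and hence on $X$.

{\em The excess entropy is bounded if and only if $V(2E)/V(E)$ is bounded.}

For example, $X$ is unbounded for $\Phi=\ln(1+|\q|)$, whose phase volume grows exponentially. Some hypothesis on the potential is thus needed in Eq.~(\ref{ln3}).

\subsection{Additivity for dissimilar sub-systems}

Now let the $n$ canonical systems be arbitrary, and give each an external parameter $\lambda_i>0$ that replaces $H_{\O_i}$ by $\lambda_iH_{\O_i}$. The total phase volume becomes $\lambda_i^{c_i}V_i(E/\lambda_i)$. Energies and temperatures are multiplied by $\lambda_i$, and profiles do not change.

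The Clausius relation does not allow the entropy constants to depend on external parameters. Additivity therefore means that $X$ has one value $X_0$ for all $\lambda_i$ and all states with a common temperature. Assume that this holds.

Fix the $\lambda_i$ and the sum $\sum_iU_i$. Since $S_i\to-\infty$ as $U_i\to0$, the function $\sum_iS_i(U_i)$ attains its maximum at an interior point. The temperatures are equal there, by Eq.~(\ref{dSdU}). Hence $X\ge X_0$ in all states, and every state with a common temperature minimizes $X$. At such a state $\partial X/\partial U_1=0$, which says that the combination has the same temperature as its parts. Equation~(\ref{XDelta}) is then an equality, so $\Delta$ is constant.

Fix one profile $\phi_i$ for each $i\ge2$, and let $\psi=\phi_2\star\cdots\star\phi_n$. This function is of the type required in case (II). Given any state $E$ of the first system, we can choose $\lambda_2,\ldots,\lambda_n$ so that all temperatures agree. Thus $J(\phi_E)=e^\Delta$ is independent of $E$, and $V_1$ is a power law by Eq.~(\ref{rigid}). So is $V_{\O_1}$, as in the previous subsection. The same reasoning applies to every index.

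Conversely, if $V_i=K_i\pi_{b_i}$, the combination keeps the common temperature. Then $X=D(b_1,\ldots,b_n)-D(a_1,\ldots,a_n)$ for all $\lambda_i$.

{\em For sub-systems with adjustable energy scales, some choice of constants makes the entropy additive if and only if every observable part has a power-law structure function.}

If all the sub-systems but one are known to be power laws, the parameters are not needed, because a power law takes every temperature with the same profile. In particular, a canonical system whose entropy is additive with that of a single ideal gas must itself be a power law.

\subsection{Microcanonical and Boltzmann-Gibbs ensembles}

For convex potentials, Eq.~(\ref{ln3}) gives $0\le X\le\frac{n-1}{2}\max_i(f_i/c_i)$. As the baths grow, the additivity of the Boltzmann-Gibbs entropy is recovered uniformly in the temperature and in the potentials.

In the opposite case $c_i=0$, take two Hamiltonians of the form (\ref{mech}) with $f_i\ge3$ and arbitrary potentials. Equation~(\ref{super}) implies
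\be
\ln(V_1\star V_2)(E_1+E_2)\ge\ln V_1(E_1)+\ln V_2(E_2)+D(f_1/2,f_2/2).
\ee
For these systems it improves the second-law inequality of \cite{hhd} by the last term, which behaves as $\frac12\ln[\pi f_1f_2/(f_1+f_2)]$ for large $f_i$. The term is optimal, since ideal gases at equal temperatures attain it.

Equation~(\ref{rigid}) requires only regularity. It therefore applies to the volume entropy of any isolated system with a regular phase volume, including one that contains a finite bath of non-constant heat capacity. For identical copies, or for sub-systems whose total Hamiltonians can be rescaled, $\Delta$ is constant only for power laws.

In this wider class the rescaling cannot be omitted for dissimilar systems. Take, for $E>0$,
\be\label{pair}
V_1(E)=(e^E-1)^{p},\qquad V_2(E)=(1-e^{-E})^{p'} .
\ee
In the variables $y_1=e^{E_1}-1$ and $y_2=1-e^{-E_2}$, the region $E_1+E_2\le E$ is the triangle
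\be
\frac{y_1}{e^E-1}+\frac{y_2}{1-e^{-E}}\le1,\qquad y_1,y_2\ge0,
\ee
with measure $d(y_1^p)\,d(y_2^{p'})$. Equal temperatures correspond to the stationary point of $y_1^py_2^{p'}$ on the hypotenuse. After rescaling the axes this is the computation for two power laws, so $\Delta=D(p,p')$ at every common temperature. The two systems are exactly additive with each other, although neither is additive with a copy of itself.

\section{Conclusions}

The additive entropy of \cite{alm02} is an equality case of an inequality that holds for every potential and every bath of constant heat capacity. Exact additivity does not extend beyond power laws: a single number of identical copies already forces a power-law structure function, and approximate additivity forces an approximate one. For convex potentials the failure of additivity is bounded independently of the sizes of the systems. The results for $n$ identical sub-systems are collected below.

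\begin{center}
\begin{tabular}{|l|l|}
\hline
System & Excess entropy \cr
\hline
any canonical system & $X\ge0$ \cr
\hline
$V(2E)/V(E)$ bounded & $X$ bounded, and conversely \cr
\hline
convex potential & $X\le\frac{n-1}{2}\ln3$, with optimal constant \cr
\hline
$V$ within $\epsilon$ of a power law & $X$ within $O(\epsilon)$ of a constant, and conversely \cr
\hline
$V$ a power law & $X$ constant \cite{alm02}, and conversely \cr
\hline
\end{tabular}
\end{center}

All of this concerns weak combinations, in which the Hamiltonians add. We have not optimized the constant in Eq.~(\ref{stable}), and we have not classified the dissimilar pairs, such as (\ref{pair}), that are additive only at fixed Hamiltonians.

\end{document}
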